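# On Universality without Local Symmetries in Cellular Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cellular automaton (CA) is intrinsically universal if it simulates every CA of its dimension up to rescaling. Universality has asymptotic density 1 in several families of constrained rules, but its density among all rules has remained unknown. We determine it in every dimension $d\ge5$. A uniformly random rule of radius $r$ is intrinsically universal with probability tending to 1 as $r$ grows, uniformly in the number $n\ge2$ of states. The same holds for every non-empty property that is increasing for simulation. The simulation is carried by defects moving in a periodic background, which exists because of the statistical fluctuations of the rule table. Dimensions 1 to 4 remain open.

## Introduction and definitions

Cellular automata (CA) are a standard testing ground for the idea that simple local laws produce complex global behaviour. A strong form of this complexity is *intrinsic universality*, the ability to simulate every CA of the same dimension, on all configurations, up to a rescaling of space and time [9]. Many universal CA have been built by hand. Whether universality is typical is another matter, and Wolfram remarks that he knows no way to estimate the density of universal systems [12].

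The known answers concern constrained rules. Theyssier proved that almost all captive CA are universal [11]. Boyer and Theyssier did the same for families defined by local symmetries, such as multiset and totalistic CA [1]. In these families a simulation involves few entries of the rule table and can be attempted on many independent supports. They left open the case of all CA, as well as higher dimensions.

Unconstrained rules are harder to handle: almost none has a non-trivial sub-automaton [11]. Work on them has dealt with periodic orbits and with images [5, 6]. The closest result to ours is by McGoff and Pavlov [8]. They study random shifts of finite type on $n$ symbols, in which each word is allowed with probability $\alpha$. They identify $\alpha=1/n$ as the satisfiability threshold and show that the entropy tends to 0 there. The fixed points of a random $n$-state CA form such a shift, with $\alpha$ exactly $1/n$.

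This paper proves that almost all CA of dimension $d\ge5$ are universal, with no constraint on the rule and even with two states. We look for a background of period $L$, fixed up to translation, on which single-cell defects follow prescribed wires and meet at prescribed gates. The wires add roughly $L$ constraints, and at the threshold there is no entropy to pay for them. However, a table with $N$ entries misses the threshold by a random amount of order $N^{-1/2}$. If the sign is favourable, this yields an entropy of order $L^dN^{-1/2}$, which exceeds the cost of the wires when $L$ is large. Different velocities of the background give asymptotically independent signs.

The proof is a second moment argument. We divide the number of backgrounds by a function of low-order statistics of the table, in the spirit of Robinson and Wormald [10]. We describe configurations by their repeats, as in [8], and use Peierls-type contours to make the errors proportional to surfaces instead of volumes.

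Section 1 states the main theorem, and section 2 reduces it to a system of constraints. Section 3 studies the fluctuation of the table. Section 4 computes the first moment, section 5 counts overlaps, and section 6 concludes the proof. Section 7 gathers the consequences.

**Definitions and notations.** Fix $d\ge5$. Distances are in the sup norm. A CA of size $(n,r)$ has state set $Q=\mathbb Z/n\mathbb Z$, neighbourhood $U=[-r,r]^d$, local rule $f:Q^U\to Q$ and global rule $F(x)_i=f(x|_{i+U})$. Put
$$\ell=2r+1,\qquad k=\ell^d,\qquad N=n^k.$$
Elements of $Q^U$ are *words*, and $i+U$ is the *window* of the *site* $i$. In a random CA, the $N$ values $f(w)$ are independent and uniform.

Limits are taken as $r\to\infty$, with $n=n(r)\ge2$ arbitrary. Implicit constants depend on neither $n$ nor $r$. In particular, $n^{o(k)}$ and $(\log N)^{O(1)}$ are $N^{o(1)}$. We use two standard inequalities.

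- **(BM)** If $A\subset\mathbb Z^e$ is finite and non-empty and $D$ is a box with sides $s_1,\dots,s_e$, then $|A+D|^{1/e}\ge|A|^{1/e}+\prod_p(s_p-1)^{1/e}$. This is the Brunn–Minkowski inequality for unions of unit cubes.
- **(Iso)** A set $A$ containing at most $3/4$ of the points of $(\mathbb Z/m\mathbb Z)^d$ has inner and outer boundaries of size at least $c_d|A|^{1-1/d}$ [2].

## 1. Simulations and Universality

A CA $\mathcal A$ is a *sub-automaton* of $\mathcal B$ if an injective map between their state sets, applied cell by cell, intertwines their global rules. The *rescaling* $\mathcal B^{\langle m,t,z\rangle}$ applies $t$ steps of $\mathcal B$, translates by $z$, and treats cubes of side $m$ as single cells.

We say that $\mathcal B$ *simulates* $\mathcal A$ if some rescaling of $\mathcal A$ is a sub-automaton of some rescaling of $\mathcal B$. This relation is a preorder [3]. A CA is *intrinsically universal* if it simulates every CA of its dimension. A property is *increasing* if it passes from a CA to every CA that simulates it.

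**Theorem 1.1.** *Let $d\ge5$, let $\mathcal A$ be any $d$-dimensional CA, and let $F$ be uniformly random among all CA of size $(n,r)$. Then*
$$\lim_{r\to\infty}\ \inf_{n\ge2}\ \mathbb P(\mathcal A\text{ is a sub-automaton of a rescaling of }F)=1.$$

We fix $\mathcal A$ until section 7.

## 2. Encodings

**Networks.** Let $\rho\ge1$, let $\Lambda$ be even, and put $L=\rho\Lambda$. A *network* is an $L\mathbb Z^d$-periodic set of cells, called *marks*. Each mark has, periodically, at most two input marks within distance $\rho$, and a Boolean gate that outputs 0 when all inputs are 0. One step of the network maps a set $D$ of marks to the set of marks whose gate outputs 1 when exactly the marks of $D$ carry 1.

A network is *planar* if the following hold.

- Modulo $L$, distinct marks differ in their first two coordinates.
- These coordinates have the form $\rho(\alpha,\alpha')$ with $\alpha\equiv\alpha'\pmod 2$. We call $\alpha\bmod2$ the *parity* of the mark.
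- The inputs of a mark have the opposite parity.

**Lemma 2.1.** *For all large even $\Lambda$ and all $\rho$, there is a planar network with $O(\Lambda)$ marks per period that has the following property. There are a time $t_0$ and distinct even marks $p_q\in[0,L)^d$, indexed by the states of $\mathcal A$, such that $t_0$ steps map*
$$D(c)=\{p_{c(u)}+Lu:u\in\mathbb Z^d\}$$
*to $D(\mathcal A(c))$, for every configuration $c$.*

*Proof.* Take one register for each cell and each state, carrying 1 when the cell is in that state. The next value of a register is an OR of ANDs of nearby registers. Compute it with binary gates and forks, adding identity gates so that all paths between consecutive registers have the same length. Modulo translations, this is a finite graph of degree at most 3 whose edges carry displacements in $\mathbb Z^d$.

Draw this graph on the 2-torus in general position, each edge winding according to the first two coordinates of its displacement. Replace each crossing by the planar circuit $(a,b)\mapsto((a\oplus b)\oplus a,\ (a\oplus b)\oplus b)$ [7], padded so that it acts as two delay lines of equal length. Subdivide further so that all original edges have the same delay.

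Scale the drawing by $\Lambda$. For large $\Lambda$, it can be approximated by internally disjoint paths of length $O(\Lambda)$, with steps $(\pm1,\pm1)$, joining vertices with even coordinates. By adding meanders, give all paths the same even length, still $O(\Lambda)$, and at least $\Lambda$ times the largest displacement. Multiply by $\rho$, and put an identity gate at each interior point of a path.

The other $d-2$ coordinates are multiples of $L$ at the vertices. On each original edge, let them change along one path outside the crossing circuits, by at most $\rho$ per step, so as to realise the displacement. ∎

With $\rho=1$, the lemma shows that one fixed CA is universal: the CA whose cells store a gate, the positions of its inputs, and a bit.

**Parameters.** Fix an integer $J$ and a vector $z\in\{e_1,2e_1,\dots,Je_1\}$, and put $\rho=r-J$. Fix $\eta>0$ with $(1-2\eta)^d\ge0.995$, and put $a=\lfloor\eta\ell\rfloor$. Let $\theta=0.63$. Choose a multiple $L$ of $2\rho a$ such that $V=L^d$ lies in $[N^\theta/2,N^\theta]$. Since $d\ge5$,
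$$L\le N^{0.126},\qquad \frac V{\sqrt N}\ge\frac{N^{0.13}}2,\qquad \frac{V^3}{N^2}\le N^{-0.11},\qquad \frac{LV}N\le N^{-0.244}.\tag{1}$$
Place the network of Lemma 2.1 on the torus $\mathbb T=(\mathbb Z/L\mathbb Z)^d$. Each window contains at most five marks.

**Constraints.** A *constraint* is a pair $(i,\Delta)$, where $i\in\mathbb T$ and $\Delta$ is a set of marks of one parity in $i+U$. For $x\in Q^{\mathbb T}$, its *word* is $(x+1_\Delta)|_{i+U}$. It requires $f$ to map this word to $x_{i+z}+1$ if $i+z$ is a mark whose gate outputs 1 on $\Delta$, and to $x_{i+z}$ otherwise.

The $V$ constraints with $\Delta=\emptyset$ require $f(w)=w_z$. The others are *wire constraints*, and their number is $W\le LN^{o(1)}$. Let $m(i)\le32$ be the number of constraints at site $i$, and let $B(x)$ be the set of words of all constraints. A *solution* is an $x$ that satisfies every constraint.

**Lemma 2.2.** *If a solution exists, then $\mathcal A$ is a sub-automaton of $F^{\langle L,t_0,t_0z\rangle}$.*

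*Proof.* Extend the solution $x$ periodically, and let $G$ be $F$ followed by translation by $z$. The inputs of a mark $i+z$ lie in $i+U$. Hence, for any set $D$ of marks of one parity, $G(x+1_D)=x+1_{D'}$, where $D'$ is the image of $D$ under the network. The marks of $D'$ again have one parity. Encode the state $q$ by the restriction of $x+1_{\{p_q\}}$ to $[0,L)^d$ and apply Lemma 2.1. ∎

## 3. The Bias of a Local Rule

A non-empty set $S$ of sites is *small* if $|S+U|\le1.3k$. If $S$ has diameter $t\le\ell$, then $|S+U|\ge k+t\ell^{d-1}$. So small sets have diameter at most $0.3\ell$. Let $\mathcal S$ contain one translate of each small set, chosen inside $I=[0,0.3\ell]^d$. With $\kappa=0.004$,
$$\sum_{S\in\mathcal S}n^{|S|}\le(n+1)^{|I|}\le N^\kappa.\tag{2}$$
Define
$$\sigma^2=\sum_{S\in\mathcal S}(n-1)^{|S|}n^{-|S+U|}.$$
Sets of diameter $t\ge1$ contribute at most $N^{-1}n^{(t+1)^d-t\ell^{d-1}}\le N^{-1}n^{-0.9t\ell^{d-1}}$. Therefore $\sigma^2=(1+o(1))(n-1)/N$.

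Put $g(w)=n\cdot1_{f(w)=w_z}-1$. A *term* is a pair $(S,y)$, where $S\in\mathcal S$, $y\in Q^{S+U}$, and the words $y|_{i+U}$, $i\in S$, are distinct. The *bias* of $f$ is
$$\psi=\psi_z=\sum_{(S,y)}n^{-|S+U|}\prod_{i\in S}g(y|_{i+U}).$$
By (2), for each word $w$,
$$\sum_{(S,y)\text{ using }w}n^{|S|}\,n^{-|S+U|}\le kN^{\kappa-1}.\tag{3}$$

We use the following bound of Féray, Méliot and Nikeghbali [4, Section 9]. If $m$ variables bounded by $A$ have a dependency graph of maximal degree less than $D$, then the $j$-th cumulant of their sum is at most $2^{j-1}j^{j-2}mD^{j-1}A^j$ in absolute value.

**Lemma 3.1.**

(a) *$\mathbb E\psi=0$ and $\operatorname{Var}\psi=\sigma^2+o(V^{-2})$.*

(b) *Let $\mathcal E$ be an event prescribing $f$ on at most $3V$ words. Uniformly in $\mathcal E$ and in $|t|\le2V$,*
$$\mathbb E[e^{-t\psi}\mid\mathcal E]=\exp\bigl(-t\,\mathbb E[\psi\mid\mathcal E]+t^2\sigma^2/2+o(1)\bigr).$$

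(c) *The $J$ variables $\psi_z/\sigma$ converge jointly to independent standard Gaussians.*

*Proof.* (a) The $g(w)$ are independent and centred, with variance $n-1$. So terms are centred, and two terms are uncorrelated unless they use the same set of words. A random $y$ has two equal windows with probability at most $N^{-1+o(1)}$, so the diagonal contributes $\sigma^2+o(V^{-2})$.

If two different terms use the same words, then two of these words have offset $v$ in one term and offset $v'\ne v$ in the other. Both overlaps have at least $0.7k$ cells. Hence one word coincides with its own translate by $v-v'$ on at least $0.4k$ cells. This concerns a fraction at most $N^{-0.4+o(1)}$ of the $y$. By (2) and (3), such pairs contribute at most $N^{-1.4+2\kappa+o(1)}=o(V^{-2})$.

(b) Write $\psi=\sum_yX_y$, where $y$ runs over the $m$ patterns on $I+U$ and $X_y$ is $1/m$ times the sum of the products attached to the terms $(S,y|_{S+U})$. Then $|X_y|\le N^\kappa/m$. Each $X_y$ reads at most $k$ entries of $f$, and each entry is read by at most $km/N$ of the $X_y$.

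The cumulant bound thus applies with $D=O(k^2m/N)$, with or without conditioning. Cumulants of order at least 3 contribute $O(|t|^3k^4N^{3\kappa-2})=o(1)$ to the logarithm. Conditioning affects $\operatorname{Cov}(X_y,X_{y'})$ only if both variables read a common entry and one of them reads a prescribed entry. It therefore changes the variance by $O(Vk^3N^{2\kappa-2})=o(V^{-2})$.

(c) The singleton terms sum to $N^{-1}\sum_wg(w)$, and the rest of $\psi_z$ has variance $o(\sigma^2)$. For $z\ne z'$, the covariance of the two versions of $g(w)$ is $n1_{w_z=w_{z'}}-1$, which sums to zero over $w$. The summands $g(w)/N$ are uniformly $o(\sigma)$, so the multivariate central limit theorem applies. ∎

## 4. Good Configurations

We say that $x\in Q^{\mathbb T}$ *repeats on $D$ by $\tau\ne0$* if $x_u=x_{u+\tau}$ for all but at most $r$ cells $u\in D$. The pair $(D,\tau)$ is a *link* if, in addition, $D$ is a box with sides in $[\ell/2,\ell]$ and $|D|\ge0.7k$. A link is *strong* if $|D|\ge0.99k$.

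Let $R$ be a large constant multiple of $\ell$, to be fixed in section 5. A configuration $x$ is *good* if the following hold.

- **(G1)** No link has $|\tau|\le10R$. No strong link lies within distance $R$ of a mark.
- **(G2)** Inside any ball of radius $R$, the strong links use at most one translation and the links use at most nine.
- **(G3)** If $x$ repeats on a set $D$ of diameter at most $2R$ that is a union of boxes with sides at least $\ell/2$, then $|D|\le1.3k$.
- **(G4)** For each $|v|\le2r$, at most $N^{0.01}V^2n^{-|U\cap(U+v)|}$ pairs $(i,\tau)$ with $\tau\ne0$ satisfy $x_u=x_{u+\tau}$ throughout $(i+U)\cap(i+v+U)$.
- **(G5)** For each $D\subset U$, every pattern on $D$ occurs in $x$ at most $(\log N)^3\max(1,Vn^{-|D|})$ times.

Let $\operatorname{rep}(x)$ count the unordered pairs of sites whose windows carry the same word. If $x$ is good, then each word occurs at most twice by (G2), and $\operatorname{rep}(x)\le N^{0.27}$ by (G4). By (G1), the word of a wire constraint differs from that of every other constraint. Consequently,
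$$\mathbb P(x\text{ is a solution})=n^{-V-W+\operatorname{rep}(x)}.\tag{4}$$

A *tie* is an unordered pair of distinct translates in $\mathbb T$ of some $S\in\mathcal S$, called its *ends*. The *hull* of an end is the union of its windows. The tie *holds* if $x$ has the same pattern on both hulls. By (G2) and (G3), the repeated sites of a good $x$ form the ends of *maximal ties*, and these ends are at mutual distance at least $R/3$.

Give a tie the *weight* $(n-1)^{|S|}$ and the *intensity* $(n-1)^{|S|}n^{-|S+U|}$. The total intensity is $V^2\sigma^2/2+o(1)$. We write $\mathbb E_x$ for the uniform average over $Q^{\mathbb T}$.

**Lemma 4.1.** $\mathbb E_x[n^{\operatorname{rep}(x)};\,x\text{ good}]=\exp(V^2\sigma^2/2+o(1))$.

*Proof.* For each maximal tie, expand $n^{|S|}=\sum_{S'\subset S}(n-1)^{|S'|}$. This writes $n^{\operatorname{rep}(x)}$ as a sum of weights of families of ties that hold and have disjoint hulls. Such a family holds with probability $\prod n^{-|S'+U|}$, which gives the upper bound.

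For the lower bound, call a family *separated* if all its ends are more than $20R$ apart. A Poisson family with the above intensities is separated with probability $1-O(kV^3\sigma^4)=1-o(1)$. Let $\nu$ be the law obtained by drawing such a family conditioned to be separated, and then a uniform $x$ for which it holds.

For good $x$, the total weight of the separated families that hold is at most $n^{\operatorname{rep}(x)}$. Our expectation is therefore at least $\exp(V^2\sigma^2/2+o(1))\,\nu(\text{good})$. It remains to show that $\nu(\text{good})\to1$.

Let an event $E$ depend on $O(1)$ regions of diameter at most $2R$, say $p$ of them. Each region meets at most one hull of the family. Only ties whose two hulls both meet these regions affect $E$, and there are at most $\lfloor p/2\rfloor$ such ties. Conditioning on one of them multiplies probabilities by at most $n^{|S+U|}$. Summing over these ties with their intensities and using (2) gives
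$$\nu(E)\le N^{\lfloor p/2\rfloor\kappa+o(1)}\,\mathbb P_{\rm unif}(E).\tag{5}$$

Under the uniform law, equations $x_u=x_{u'}$ that form a forest are independent. The equations of a single repetition form a forest. So do those of two links in a common ball with different translations $\tau,\tau'$ longer than $10R$. Indeed, a cycle would alternate between them and give a progression of difference $\tau-\tau'$ that closes up inside the ball.

The choice of shapes and exceptional cells costs $N^{o(1)}$. For (G3), this is because each line meets $D$ in $O(1)$ intervals. Up to such factors, (5) gives the following union bounds, where we assume (G1) when treating (G2).

| Failure | Bound |
|---|---|
| a link with short translation | $VN^{-0.7+\kappa}$ |
| a strong link near a mark | $LVN^{-0.99+\kappa}$ |
| two nearby strong links, different translations | $V^3N^{-1.98+\kappa}$ |
| two nearby links, different translations, intersecting images | $V^2N^{-1.4+\kappa}$ |
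| ten nearby links with disjoint images | $V^{11}N^{-7+5\kappa}$ |
| (G3) | $V^2N^{-1.3+\kappa}$ |

All are negative powers of $N$. Condition (G4) follows from (5) and Markov's inequality, since $\kappa<0.01$.

For (G5), fix the family of ties. A pattern on $D$ occurs at each site with probability $n^{-|D|}$, and these $V$ events split into $O(k)$ classes of independent events. Apply Chernoff's bound to each class, and take a union bound over the at most $N^2$ patterns. ∎

**Lemma 4.2.** *If $x$ is good, then $\mathbb E[\psi\mid x\text{ is a solution}]=V\sigma^2+o(1/V)$.*

*Proof.* A term has non-zero conditional mean only if all its words lie in $B(x)$. By (3), terms using the word of a wire constraint contribute at most $WkN^{\kappa-1}$ in absolute value. In the other terms, every factor $g$ equals $n-1$.

For each $S$, between $V-\operatorname{rep}(x)$ and $V$ distinct patterns on $S+U$ occur in $x$, and their windows are distinct by (G1). They contribute $V\sigma^2+O(N^{0.27}\sigma^2)$.

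Any remaining term has two windows at some offset $v$ that are copied from sites of $x$ not at offset $v$. By (G4), this concerns a fraction at most $k^2N^{0.01}V^2N^{-2}$ of the $y$. By (2), these terms contribute at most $V^2N^{-1.98}$. All three errors are $o(1/V)$. ∎

Let $Z$ be the number of good solutions, and put
$$Y=n^WZe^{-V\psi}.$$

**Proposition 4.3.** *For every fixed real $s$, $\ \mathbb E[Ye^{s\psi/\sigma}]=e^{s^2/2+o(1)}$.*

*Proof.* Apply Lemmas 3.1(b) and 4.2 with $t=V-s/\sigma$. Given that a good $x$ is a solution, $e^{-t\psi}$ has mean $\exp(s^2/2-V^2\sigma^2/2+o(1))$. Sum over $x$ using (4) and Lemma 4.1. ∎

## 5. Overlaps between Configurations

Fix a good $x$ and let $x'\in Q^{\mathbb T}$. All estimates in this section are uniform in $x$.

A cell $u$ *agrees with* $\tau\in\mathbb T$ if $x'_u=x_{u+\tau}$, or if one of $u$ and $u+\tau$ is a mark. Let $O_\tau$ be the set of sites whose whole window agrees with $\tau$, and put $O=\bigcup_\tau O_\tau$. A constraint of $x'$ whose word is in $B(x)$ has its site in $O$. We repeatedly use the following observation: if a set $D$ of diameter $O(\ell)$ agrees with both $\tau$ and $\tau'\ne\tau$, then $x$ repeats on $D+\tau$ by $\tau'-\tau$.

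A *cluster* $\Gamma$ is a component of $O$, where sites at distance at most $10\ell$ are joined. Its *cover* is $\Gamma+U$, and its *surplus* is
$$b=|\Gamma+U|-|\Gamma|.$$
Put $\beta=b/k$. A cluster is *giant* if $|\Gamma|>V/2$. In the second moment, a cluster gains $n^{|\Gamma|}$ from shared words, while prescribing its cover costs $n^{-|\Gamma+U|}$. We must show that the net factor $n^{-b}$ pays for the wires and for describing the cluster.

### 5.1. Blocks and wires

Partition $\mathbb T$ into cubic *blocks* of side $a$. Two blocks are adjacent if they touch, possibly diagonally. Relative to a cluster $\Gamma$, a block is:

- *empty* if no site within distance $\ell$ of it belongs to $\Gamma$;
- *full* if all these sites belong to $\Gamma\cap O_\tau$ for one $\tau$;
- *mixed* otherwise.

By (G3), the translation of a full block is unique, and adjacent full blocks have the same one. A full block is never adjacent to an empty one. Let $h$ be the number of mixed blocks.

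**Lemma 5.1.**

(a) *A block meets at most two of the sets $O_\tau$.*

(b) *$h=O(\beta)$, with a constant independent of $R$.*

(c) *If $\Gamma$ is not giant, the number of non-empty blocks is both $O(h^{d/(d-1)})$ and $O(Lh)$. If $\Gamma$ is giant, then $V-|\Gamma|=O(Lb)$.*

*Proof.* Windows of sites in equal or adjacent blocks share a cube of side $\ell-2a$, which has at least $0.99k$ cells. Say that $\tau\ne\tau'$ *touch* where $O_\tau$ and $O_{\tau'}$ meet equal or adjacent blocks. This produces a strong link of translation $\tau'-\tau$, so (a) follows from (G2).

For (b), take a mixed block $E$, and let $\Omega$ be the union of the blocks within distance $5\ell$ of it. Suppose that every block of $\Omega$ meets $O$. By (G2), each translation touches at most one other in $\Omega$. Since $\Omega$ is connected, at most two translations occur. By (G3), all places where they touch lie in a cube $\Omega_0$ of side at most $0.4\ell$.

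As $\Omega\setminus\Omega_0$ is connected, a single $O_\tau$ meets all its blocks. The corresponding windows cover every cell within distance $2\ell$ of $E$. Thus $E$ is full, a contradiction.

Hence $\Omega$ contains a block that misses $O$ and is adjacent to a block meeting $\Gamma$. Its $a^d$ cells lie in $(\Gamma+U)\setminus\Gamma$. It serves only $O(1)$ mixed blocks, which proves (b).

For (c), apply (Iso) to the full blocks or to the empty blocks, respectively. In both cases the outer boundary consists of mixed blocks. ∎

**Lemma 5.2.** *If $\Gamma$ is not giant, then $\delta(\Gamma):=\sum_{i\in\Gamma}(m(i)-1)\le(2/7+o(1))\,b$.*

*Proof.* If $b\ge L^{1.1}$, then $\delta(\Gamma)\le W=o(b)$. Otherwise $|\Gamma|<L^2$ by Lemma 5.1.

Cut $\mathbb T$ into slices by fixing the first two coordinates. Put $e=d-2\ge3$ and $U'=[-r,r]^e$. The surplus is the sum, over slices, of the number of cells of the cover outside $\Gamma$. Let $A\ne\emptyset$ be the part of $\Gamma$ in a slice, and put $s=\min(|A|,\ell^e)$. We claim that
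$$|A+U'|-|A|\ge(s^{1/e}+2r)^e-s\ge(7-o(1))s.$$
If $A+U'$ misses a hyperplane in each direction, it lifts to $\mathbb Z^e$, and the claim follows from (BM). Otherwise it meets all $L$ hyperplanes of some direction. Each of them contains a point of $(A+U')\setminus A$, since otherwise $A$ would contain that whole hyperplane, which has at least $L^2$ points. The left side is then at least $L$, and the claim holds again.

Call a slice *regular* if its windows span exactly two multiples of $\rho$ in each of the first two coordinates. By planarity, these windows see at most two marks in all, of opposite parities. So a regular slice contributes at most $2s$ to $\delta(\Gamma)$. An irregular slice contributes $O(\ell^e)$.

Every slice meeting the cover contributes at least $(2r)^e$ to $b$. These slices are indexed by a union of $\ell\times\ell$ squares, so only a fraction $O(J/r)$ of them is irregular. Irregular slices therefore contribute $o(b)$. ∎

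### 5.2. Counting clusters

**Contours.** Fix a constant $h_0$ such that $h\le h_0\beta/100$ always holds, and put $R_0=1000h_0\ell$. We take $R$ to be a sufficiently large constant multiple of $R_0$.

A *contour* is a component of the mixed blocks, where blocks at distance at most $R_0$ are joined. It is *short* if it has at most $h_0$ blocks, and *long* otherwise. Write $j=j_s+j_l$ for the number of contours, short and long. Then $j_l\le\beta/100$.

Take a block of a short contour. By the pigeonhole principle, it is at the centre of a cube $\Omega$, of radius between $20\ell$ and $R_0/4$, whose *shell* meets no mixed block. Here the shell is the $10\ell$-neighbourhood of the boundary of $\Omega$.

The shell is connected, so its blocks are all empty, or all full with one translation. In the first case $\Gamma\subset\Omega$ and $j=1$, and we call $\Gamma$ *confined*. In the second case we call the contour a *hole*. Thus all short contours of a non-confined cluster are holes.

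A *decorated cluster* is a cluster together with the restriction of $x'$ to its cover. It determines all the above notions.

**Lemma 5.3.** *Summing over decorated clusters,*
$$\sum_{\text{not giant},\ b\ge2k}n^{-b+\delta(\Gamma)}\,e^{2V\sigma^2|\Gamma|}\,N^{\kappa(j+\beta)}=o(1),\tag{6}$$
$$\sum_{\text{giant}}n^{-b}\,N^{\kappa(j+\beta)+0.005\beta}\le e^{o(V\sigma)}.\tag{7}$$

*Proof.* We first describe the geometry of a cluster and then its decoration.

**Skeletons.** Consider the pairs $(E,\tau)$ such that the block $E$ meets $\Gamma\cap O_\tau$. If $E$ is full, keep only its own translation. Join two pairs if they have the same $\tau$ and adjacent blocks, and call the components *sheets*. The sites of a sheet are those of its sets $E\cap O_\tau$.

Every site of $\Gamma$ lies in a sheet. A sheet containing a full block contains all its neighbours, so the inner boundary of a sheet consists of mixed blocks. By Lemma 5.1(a), there are at most $2h+1$ sheets.

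The *skeleton* records the types of all blocks and the sites of every sheet, but not the translations. To encode it, explore the non-empty blocks from a root, adding a whole contour as soon as it is met. A neighbour of a full block is full or mixed. It therefore suffices to record:

- the $j$ steps at which a new contour is met;
- the shapes of the contours and the types of their neighbouring blocks;
- the sets $E\cap O_\tau$ in mixed blocks, and how they join into sheets.

The second item and the joining have $e^{O(h)}$ choices. Each set $E\cap O_\tau$ has $N^{o(1)}$ choices. Indeed, a disagreeing cell excludes $\ell>a$ consecutive sites of a line, so $E\cap O_\tau$ meets each line of direction $e_1$ in an interval.

For a given root, $b$ and $j$, the number of skeletons is thus at most
$$\binom vjN^{o(\beta)}.\tag{8}$$
Here $v$ bounds the length of the exploration. It is $O(1)$ for confined clusters, $O(Lb)$ for non-giant clusters, and at most $V$ in general.

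**Filling a skeleton.** We give the translation of each sheet in turn. This determines $x'$ on the windows of that sheet, except at cells $u$ where $u$ or $u+\tau$ is a mark. Those values are given explicitly.

There are $O(h)$ such cells, or $O(h+L)$ if $\Gamma$ is giant. To see this, group blocks into fibres according to their first two coordinates. By planarity, a sheet has $O(1)$ such cells for each fibre that it meets. A fibre that it meets without containing it has a block of its inner boundary.

If a sheet contains a whole fibre and at most $3/4$ of all blocks, then (Iso) gives it at least $L$ boundary blocks, while there are only $O(L)$ marks. At most two sheets have more than $3/4$ of the blocks, and for a non-giant cluster this forces $h\ge L$. Summing over sheets proves the bound.

Next, cut the torus along one hyperplane in each direction. By averaging, we can choose the cuts so that $O(h\ell/L)$ mixed blocks lie in the *zones* of blocks within distance $3\ell$ of them. A sheet that meets a zone either has a mixed block there or contains the whole zone. For a non-giant cluster, the second case forces $h\ge L$, since half of the lines of blocks crossing that zone then contain a mixed block.

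So $O(h\ell/L)$ sheets meet the zones, plus at most $d$ if $\Gamma$ is giant. Treat these sheets first, with $V$ choices each.

The other sheets lie in a box. Treat them in the lexicographic order of their first sites, and call the window of that site the *first window*. Suppose that $u$ cells of a first window are still unknown when its sheet is treated. By (G5), allowing for at most ten exceptional cells, the number of possible translations is at most
$$N^{o(1)}\max(1,Vn^{u-k})\le N^{o(1)}n^{\theta u}.$$

Write $\hat i=i+(r,\dots,r)$ for the top corner of the window of $i$. Exactly $b$ cells of the cover are not of the form $\hat i$ with $i\in\Gamma$. Call them *surplus cells*. If $i\in\Gamma$ and $\hat i$ lies in the first window of a sheet with first site $i_0\ne i$, then $i$ precedes $i_0$. So $\hat i$ is already known. Apart from one corner per sheet, all unknown cells of first windows are therefore surplus cells, and none is counted twice.

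Call a surplus cell *spare* if it is never an unknown cell of a first window. Let $\beta_0k$ be the number of spare cells. A skeleton then has at most
$$N^{\theta(\beta-\beta_0)+o(\beta)}\tag{9}$$
decorations. For giant clusters, (8) and (9) carry an extra factor $\exp(LN^{o(1)})$.

**Spare cells.** We claim that every hole supplies at least $0.6k$ spare cells inside its cube $\Omega$. The cubes of distinct holes are disjoint.

Let $\tau_0$ be the translation of the shell. Some cell of $\Omega$ disagrees with $\tau_0$, since the central block is mixed. For $p=1,2,3$, choose such a cell $y^p$ with largest $p$-th coordinate, and put
$$A_p=\{i:\ y^p\in i+U,\quad \hat i_p-y^p_p\ge0.7\ell\}.$$
Each $A_p$ has $(0.3+o(1))k$ sites, and two of these sets share at most $(0.09+o(1))k$. Their union has at least $(0.63-o(1))k$ sites.

If $i\in A_p$, then $i\notin O_{\tau_0}$, but the top $\lceil0.7\ell\rceil$ layers of its window in direction $p$ agree with $\tau_0$. If also $i\in O_\tau$, these layers give a link of translation $\tau-\tau_0$. By (G2), at most nine such $\tau$ occur. By (G3) and (BM), each accounts for at most
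$$(1.3^{1/d}-0.7^{1/d}+o(1))^dk\le10^{-4}k$$
sites of $A_p$. Hence at least $0.6k$ sites of $A_1\cup A_2\cup A_3$ lie outside $O$.

Let $i\in A_p$ be such a site. The sites $i+te_p$ with $t\ge2r$, continued into the shell, all lie in $O_{\tau_0}$. By (G3), none of their blocks is full with another translation. They therefore belong to the sheet of the shell, and the window of $i+2re_p$ contains $\hat i$.

So $\hat i$ is a surplus cell. The sheet of the shell is treated before any sheet whose first window contains $\hat i$: either it meets a zone, or it extends further in direction $-e_1$. Thus $\hat i$ is spare. For non-confined clusters we obtain
$$\beta\ge\beta_0\ge0.6j_s,\qquad\beta\ge100j_l.\tag{10}$$

**Summation.** Consider (6). By (1) and Lemma 5.1, $e^{2V\sigma^2|\Gamma|}=N^{o(\beta)}$. Put $\omega=0$ if $\delta(\Gamma)=0$, and $\omega=2/7$ otherwise. By (9) and Lemma 5.2, one skeleton contributes at most $N$ to the power
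$$-0.37\beta-0.63\beta_0+\omega\beta+\kappa(j+\beta)+o(\beta).$$
For confined clusters this is at most $-(0.36-\omega)\beta$, since $j=1$ and $\beta\ge2$. For the others, (10) bounds it by $-(0.36-\omega)\beta-0.37j$.

Now use (8), together with
$$\sum_j\binom vjN^{-0.37j}\le\exp(vN^{-0.37})=N^{o(\beta)}.$$
There are at most $V$ roots. If $\delta(\Gamma)>0$, we can choose a root near a mark, leaving only $LN^{o(1)}$ choices. Summing the geometric series over $b\ge2k$ bounds (6) by
$$VN^{-0.72+o(1)}+LN^{-2(0.36-2/7)+o(1)}=o(1).$$

For (7), the inequalities (10) give
$$0.37\beta+0.63\beta_0\ge0.015\beta+0.576j_s+2.5j_l.$$
So a skeleton contributes at most $N^{-0.005\beta-0.57j}\exp(LN^{o(1)})$. Since $\sum_j\binom VjN^{-0.57j}\le\exp(N^{0.06})$, the sum is at most $\exp(N^{0.06}+LN^{o(1)})$. By (1), this is $e^{o(V\sigma)}$. ∎

### 5.3. Summing over the second configuration

Put $\xi(x')=V+W-|B(x')\setminus B(x)|$.

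**Proposition 5.4.**
$$\mathbb E_{x'}\bigl[n^{\xi}e^{2V\sigma^2|O|};\ x'\text{ good, no giant cluster}\bigr]\le\exp\bigl(\tfrac32V^2\sigma^2+o(1)\bigr),\tag{11}$$
$$\mathbb E_{x'}\bigl[n^{\xi};\ x'\text{ good, a giant cluster}\bigr]\le e^{o(V\sigma)}.\tag{12}$$

*Proof.* Restrict the maximal ties of $x'$ to the pairs of sites outside $O$. Then
$$\xi\le\sum_{i\in O}m(i)+\sum_{\text{ties}}|S|.$$

Call a cluster *simple* if it is a small subset of some $O_\tau$ and neither its cover nor the translate of its cover by $\tau$ contains a mark. Otherwise call it *complex*. Call a tie *attached* if both its hulls meet covers of clusters.

A hull meets at most one cover. A cover of diameter less than $R/4$ meets at most one hull. In general, a cover meets at most $j+\beta$ hulls. Indeed, each corresponding end has a site in a mixed block, and the balls of radius $R/8$ around these sites are disjoint. Each ball contains a whole contour or at least $R/(10R_0)$ mixed blocks. Since $h=O(\beta)$, the bound holds once $R$ is large enough.

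For (11), we split $n^\xi e^{2V\sigma^2|O|}$ into four kinds of factors.

1. *Complex clusters.* Each receives $n^{|\Gamma|+\delta(\Gamma)}e^{2V\sigma^2|\Gamma|}$, times $N^\kappa$ for each hull meeting its cover. By (2), this also accounts for every attached tie that involves a complex cluster.
2. *Two simple clusters joined by an attached tie.* Together they receive at most $N^{3\kappa+o(1)}$.
3. *Other simple clusters.* Each receives $\sum_{S\subset\Gamma}(ne^{2V\sigma^2}-1)^{|S|}$.
4. *Unattached ties.* Each receives $\sum_{S'\subset S}(n-1)^{|S'|}$.

Expand the sums. We obtain a sum over families of objects, each with a factor and a condition on $x'$. The conditions of kinds 1–3 concern disjoint sets of cells. Each object of kind 4 has a hull disjoint from those sets and from all other hulls, so its condition has probability $n^{-|S'+U|}$ given the others.

Probabilities therefore multiply within a family. The expectation is at most $\exp(\Sigma)$, where $\Sigma$ is the sum, over single objects, of factor times probability. We estimate $\Sigma$ kind by kind.

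**Kinds 3 and 4.** Kind 4 contributes at most $V^2\sigma^2/2$. An object of kind 3 is given by a shape, a position and a translation. This kind contributes at most
$$V^2\sum_{S\in\mathcal S}(ne^{2V\sigma^2}-1)^{|S|}n^{-|S+U|}=V^2\sigma^2\bigl(1+O(kV\sigma^2)\bigr)=V^2\sigma^2+o(1).$$

**Kind 2.** Keep only one window of each cluster and one pair of equal windows of the tie. There are $V^2N^{o(1)}$ placements. Suppose that $s$ of the $k$ equations of the tie relate cells of the two cluster windows. By (G5), at most $N^{o(1)}V\max(1,Vn^{-s})$ pairs of windows of $x$ satisfy them. Each pair gives probability $N^{-2}n^{-(k-s)}$. The total is at most
$$N^{3\kappa+o(1)}(V^3N^{-2}+V^4N^{-3})=o(1).$$

**Kind 1.** Clusters with $b\ge2k$ contribute $o(1)$ by (6). If $b<2k$, the cluster has diameter $O(\ell)$ by Lemma 5.1, hence less than $R/4$. By (BM), it has at most $10^{-4}k$ sites, so its factor is at most $N^{0.008}$. Being complex, it contains one of the following witnesses, which we keep as its condition.

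- A site $i\in O_\tau$ such that $i+U$ or $i+\tau+U$ contains a mark. The total probability is at most $LVN^{-1+o(1)}$.
- Two windows at distance $O(\ell)$ copied exactly from $x$ by different translations. By (G4), the total probability is at most $V^3N^{-1.99+o(1)}$.
- A union of windows with more than $1.3k$ cells copied exactly by one translation. The total probability is at most $V^2N^{-1.3+o(1)}$.

Each of these is $o(N^{-0.008})$. This proves (11).

For (12), use $\sum_{i\in O}m(i)\le|O|+W$, and note that $n^W=e^{o(V\sigma)}$. Fix the giant decorated cluster $\Gamma$, whose factor times probability is at most $n^{-b}N^{\kappa(j+\beta)}$. Expand the rest as before.

Kinds 1 and 2 contribute $o(1)$ to $\Sigma$. Objects of kinds 3 and 4 have their sites outside $\Gamma$, so they contribute $O((V-|\Gamma|)V\sigma^2)$. This is $o(b)$ by Lemma 5.1(c) and (1). Thus $\exp(\Sigma)\le(1+o(1))N^{0.005\beta}$, and (7) concludes the proof. ∎

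## 6. Asymptotic Density

**Proposition 6.1.** *For every fixed $K>0$,*
$$\mathbb P(Z=0,\ \psi\ge K\sigma)\le2e^{-5K^2/8}+o(1).$$

*Proof.* Put $H=\exp(K\psi/\sigma-K^2/2)$ and $\mathcal T=\{\psi\ge K\sigma/2\}$. By Lemma 3.1, $\mathbb EH=1+o(1)$. Proposition 4.3 gives $\mathbb E[HY]=1+o(1)$, and also
$$\mathbb E[HY;\mathcal T^c]\le\mathbb E\bigl[HYe^{-(K/2)(\psi/\sigma-K/2)}\bigr]=e^{-K^2/8}+o(1).$$

We claim that $\mathbb E[HY^2;\mathcal T]\le1+o(1)$. Expand $Z^2$ as a sum over pairs of good configurations $x,x'$. The probability that both are solutions is either zero or
$$n^{-2(V+W)+\operatorname{rep}(x)+\xi(x')}.$$

Condition on this event. For each $S\in\mathcal S$, fix a reference site in $S$. Count the patterns on $S+U$ that occur in $x$, and those that occur in $x'$ with reference site outside $O$. This gives at least $2V-|O|-\operatorname{rep}(x)-\operatorname{rep}(x')$ distinct terms. As in Lemma 4.2, only terms using words of wire constraints can have negative mean. Hence
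$$\mathbb E[\psi\mid x,x'\text{ are solutions}]\ge(2V-|O|)\sigma^2-o(1/V).\tag{13}$$

For pairs without a giant cluster, drop $\mathcal T$ and apply Lemma 3.1(b) with $t=2V-K/\sigma$. The conditional mean of $He^{-2V\psi}$ is at most
$$\exp\bigl(-2V^2\sigma^2+2V\sigma^2|O|+o(1)\bigr).$$
By Lemma 4.1 and (11), these pairs contribute at most
$$\exp\bigl((\tfrac12+\tfrac32-2)V^2\sigma^2+o(1)\bigr)=1+o(1).$$

For pairs with a giant cluster, use $e^{-V\psi}\le e^{-KV\sigma/2}$ on $\mathcal T$ for one of the two factors $e^{-V\psi}$. The right side of (13) is at least $V\sigma^2-o(1/V)$. Lemma 3.1(b) with $t=V-K/\sigma$ then bounds the conditional mean of $He^{-V\psi}$ by $\exp(-V^2\sigma^2/2+o(1))$. By Lemma 4.1 and (12), these pairs contribute at most
$$\exp\bigl(-KV\sigma/2+o(V\sigma)\bigr)=o(1).$$
This proves the claim.

By the Cauchy–Schwarz inequality,
$$\mathbb E[H;Z>0]\ge\frac{\mathbb E[HY;\mathcal T]^2}{\mathbb E[HY^2;\mathcal T]}\ge1-2e^{-K^2/8}-o(1).$$
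So $\mathbb E[H;Z=0]\le2e^{-K^2/8}+o(1)$. Finally, $H\ge e^{K^2/2}$ whenever $\psi\ge K\sigma$. ∎

*Proof of Theorem 1.1.* Fix $K$ and put $J=\lceil e^{0.6K^2}\rceil$. Let $p_K$ be the probability that a standard Gaussian exceeds $K$.

Suppose that $\mathcal A$ is a sub-automaton of no rescaling of $F$. By Lemma 2.2, there is then no solution for any of the $J$ vectors $z$. So either $\psi_z<K\sigma$ for every $z$, or the event of Proposition 6.1 occurs for some $z$. By Lemma 3.1(c), the upper limit of the probability of this is at most
$$(1-p_K)^J+2Je^{-5K^2/8}.$$
Since $p_K=e^{-(1/2+o(1))K^2}$, both terms tend to 0 as $K\to\infty$. The sequence $n(r)$ was arbitrary, so the convergence is uniform in $n$. ∎

## 7. Universality Everywhere

As in [1], the *density* of a property along a path of sizes $(n,r)$ is the limit of the proportion of rules of that size having the property.

**Corollary 7.1.** *Let $d\ge5$. Along every path with $r\to\infty$ and $n\ge2$, every non-empty increasing property has density 1 among all $d$-dimensional CA. In particular, intrinsic universality has density 1.*

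*Proof.* Apply Theorem 1.1 to any CA having the property. For universality, such a CA exists by the remark after Lemma 2.1. ∎

For all CA of a fixed dimension $d\ge5$, we thus obtain the following.

| Path | Proportion of universal CA |
|---|---|
| $n\ge2$ fixed, $r\to\infty$ | tends to 1 |
| $n\to\infty$ and $r\to\infty$, at any relative speed | tends to 1 |
| $r$ fixed, any $n\ge2$ | at least $1-\varepsilon_d(r)$, where $\varepsilon_d(r)\to0$ as $r\to\infty$ |

## 8. Open Problems and Future Work

We leave open the density of universality in two cases.

- **Dimensions 1 to 4.** This includes the one-dimensional setting of [1]. Paying for the wires needs $V^{1-1/d}\gg N^{1/2}$, and our moment estimates need $V^3\ll N^2$. These conditions are compatible exactly when $d\ge5$. The second is a limit of the method, and it is plausible that the theorem extends to smaller $d\ge2$. In dimension 1, the gain and the cost are both linear in the period, so this mechanism gives nothing.
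- **Fixed radius with increasing state set.** We obtain a lower bound close to 1 for large radii, but not the limit. A fixed radius offers only finitely many velocities $z$.

Finally, our simulations use blocks whose side is exponential in the size of the neighbourhood. It would be interesting to find the smallest scale at which a typical CA is universal, and to know whether universality leaves any trace on evolutions from random initial configurations.
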